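# A Fast Gaussian Mechanism under Continual Observation, without Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian binary tree mechanism perturbs a running sum at time $t\in[T]$ by the total of independent Gaussians on the path to leaf $t$. Pagh and Sejer proved that this noise can be sampled exactly, at any non-decreasing sequence of times, in constant worst-case time per value and $O(\log T)$ words. Their proof uses Brownian bridges and an induction on the joint distribution of the answers and the memory.

We give a simpler proof of the same theorem. The current path is divided into blocks, and all $n$ nodes of a block share one Gaussian of variance $\sigma^2/n$. Blocks only shrink, so this variance can be maintained by adding independent noise. Correctness is then a one-line covariance calculation, and no conditional distribution appears.

## 1 Introduction

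Under *continual observation*, a vector changes over $T$ time steps and all releases together must be differentially private. The binary tree mechanism of Dwork, Naor, Pitassi and Rothblum [4] achieves this with noise that is correlated over time. When the vector is a large sketch, each entry may go unread for long periods. Bringing its noise up to date in the obvious way can then take $\Theta(\log T)$ time.

**Noise in constant time.** The main theorem of Pagh and Sejer [9, Theorem 3.1] removes this overhead without changing the noise distribution. Theirs is the only earlier proof we know of. It stores some partial sums of the tree noise and shows by induction that these sums, together with all past answers, have the correct joint law. The induction step needs the law of a Gaussian walk given two of its values (the Brownian bridge). It also relies on a Markov property: conditioning on the two nearest stored sums must be equivalent to conditioning on the whole history.

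**A proof without conditioning.** We prove the theorem in the same model and with the same bounds, using none of these three ingredients.

- **Probability.** We need only that a linear image of independent centered Gaussians is a centered Gaussian vector, whose law is determined by its covariances. We compute the covariances of the answers directly. The memory is never compared with the tree noise.
- **Data structure.** Every move to a new time runs the same straight-line code, with one predecessor search and two Gaussian draws. There is no distinction between stored and missing partial sums.

### 1.1 Related Work

**Continual counting and sketching.** Tree mechanisms originate with Dwork et al. [4] and Chan, Shi and Song [3]. Andersson and Pagh [1] gave a variant whose $T$ noise values take $O(T)$ total time. Sketches under continual observation were studied by Epasto et al. [5] and Holland [6]. Pagh and Sejer [9] were the first to skip time steps at constant cost, and they applied this to range counting and join size estimation. We keep their idea of storing partial sums along the current path and locating them with a bit vector.

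**Correlated Gaussians.** Behind our rule is the classical time inversion of Brownian motion: if $W$ is a Brownian motion, so is $s\mapsto sW(1/s)$ (see [8]). Gaussians whose variance is inversely proportional to a parameter also underlie gradual and multiple release [7, 2]. In particular, Andersson, Retschmeier, Nelson and Pagh [2] analyze such a family through its covariances. They observe that a noisier member is a less noisy one plus independent noise, which is how the value of one of our blocks evolves. Stacks of lazily refined Brownian increments appear in the numerical work of Rackauckas and Nie [10]. Our proof invokes none of these results.

### 1.2 Definitions

**Notation.** Let $T$ be a power of two, $[T]=\{1,\dots,T\}$, and $H=\log_2 T+1$. For $0\le z<T$, the string $\mathrm{bin}(z)$ is $z$ written with $\log_2T$ bits, most significant first. Bit positions start at $1$. We write $\mathrm{rank}_c(w)$ for the number of ones among the first $c$ bits of $w$, and $\mathrm{select}_i(w)$ for the position of its $i$th one.

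**Machine model.** We use a Word RAM in which a word may also hold a real number. Arithmetic and drawing a centered Gaussian of a given variance take constant time. The algorithm of [9] uses the same operations. A *fresh* draw is independent of all other draws.

### 1.3 Technical Overview

**Sharing noise (Section 3).** Group the nodes of the current path by the query at which they joined it. A group of $n$ nodes should contribute variance $n\sigma^2$. This quantity decreases as later queries cut nodes off, which is what leads to conditional sampling.

We work instead with the contribution *per node*. Its variance $\sigma^2/n$ increases as the group shrinks, so adding fresh noise is enough to maintain it. Fresh noise does not affect covariances with past answers, so the past needs no attention.

## 2 Binary Tree Mechanism with Gaussian Noise

Take a complete binary tree whose leaves, from left to right, are $1,\dots,T$. Let $P_t$ be the set of $H$ nodes on the path from the root to leaf $t$. We give these nodes *depths* $1,\dots,H$, starting from the root. With independent variables $\eta_v\sim\mathcal N(0,\sigma^2)$, the noise of the mechanism is

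$$\nu^{(t)}=\sum_{v\in P_t}\eta_v,\qquad\text{so that}\qquad \operatorname{Cov}(\nu^{(s)},\nu^{(t)})=\sigma^2\,|P_s\cap P_t|. \tag{1}$$

The nodes of $P_t$ correspond to the prefixes of $\mathrm{bin}(t-1)$, including the empty one. Hence $|P_s\cap P_t|=|m|+1$, where $m$ is the longest common prefix of $\mathrm{bin}(s-1)$ and $\mathrm{bin}(t-1)$. For $s\ne t$, this number is the first position at which the two strings differ.

The leaves below any node form an interval, so

$$P_s\cap P_t\subseteq P_r\qquad\text{whenever } s\le r\le t. \tag{2}$$

## 3 Fast Gaussian Mechanism without Conditioning

**Theorem 3.1** (Pagh and Sejer [9]). *Let $T$ be a power of two and $\sigma^2>0$. Suppose that words have $\Omega(\log T)$ bits, and that rank and select on $O(\log T)$ bits take $O(1)$ worst-case time. Then there are jointly Gaussian variables $\nu^{(1)},\dots,\nu^{(T)}$ such that:*

- *each $\nu^{(t)}$ has distribution $\mathcal N(0,(\log_2T+1)\sigma^2)$;*
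- *$\operatorname{Cov}(\nu^{(s)},\nu^{(t)})=(|m|+1)\sigma^2$, with $m$ the longest common prefix of $\mathrm{bin}(s-1)$ and $\mathrm{bin}(t-1)$;*
- *a data structure of $O(\log T)$ words, receiving any times $t_1\le t_2\le\cdots$ one by one, samples $\nu^{(t_1)},\nu^{(t_2)},\dots$ with their exact joint distribution in $O(1)$ worst-case time each.*

The variables in (1) satisfy the first two items, so it remains to prove the third. A repeated query returns the previous answer. On initialization we make a query at time $1$, whose answer is ignored unless that time is requested. We may therefore assume $1=t_1<t_2<\cdots$.

**Sampling rule.** We maintain a partition of the current path into *blocks*, each carrying a real *value*. Before the first query there are no blocks. Query $j$ has three steps.

1. **Shrink.** Delete the nodes outside $P_{t_j}$ and discard empty blocks. If the size of a block drops from $n$ to $n'>0$, add a fresh draw from $\mathcal N(0,\ \sigma^2/n'-\sigma^2/n)$ to its value.
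2. **Extend.** Put the nodes of $P_{t_j}$ that are in no block into one new block. If its size is $n$, its value is a fresh draw from $\mathcal N(0,\sigma^2/n)$.
3. **Answer.** Return $Y_j=\sum_B n_j(B)\,x_j(B)$, where $n_j(B)$ and $x_j(B)$ are the size and value that block $B$ now has.

**Lemma 3.2.** *The vectors $(Y_j)_j$ and $(\nu^{(t_j)})_j$ have the same distribution.*

*Proof.* Block sizes depend only on the query times. Both vectors are therefore linear images of independent centered Gaussians, and it suffices to compare covariances.

The variances of the draws added to a block telescope, so $\operatorname{Var}x_i(B)=\sigma^2/n_i(B)$. Let $i\le j$. Different blocks use disjoint sets of draws, so $\operatorname{Cov}(Y_i,Y_j)$ has one term for each block $B$ that occurs in both answers. For such a block, $x_j(B)$ equals $x_i(B)$ plus later draws, so their covariance is $\operatorname{Var}x_i(B)$. Summing over these blocks,

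$$\operatorname{Cov}(Y_i,Y_j)=\sum_B n_i(B)\,n_j(B)\,\frac{\sigma^2}{n_i(B)}=\sigma^2\sum_B n_j(B).$$

Blocks never gain nodes, so the last sum counts the nodes that stayed on the path from query $i$ through query $j$. By (2) there are exactly $|P_{t_i}\cap P_{t_j}|$ of them, in agreement with (1). ∎

**Data structure and update rule.** A query removes a bottom segment of the path and appends a new one. Each block is thus an interval of depths, and we index it by its smallest depth $a$. We store:

- the last query time $l$ and its answer $Y$;
- a bit vector $w\in\{0,1\}^H$ marking the indices of the blocks;
- for each block $a$, its size $n[a]$, its value $x[a]$, and the sum $y[a]$ of $n[b]\,x[b]$ over the blocks $b<a$.

```
Extend(d, s):
    w ← the first d bits of w, then a one, then zeros
    n[d+1] ← H − d;   x[d+1] ← N(0, σ²/(H − d));   y[d+1] ← s
    Y ← s + n[d+1]·x[d+1]

Initialize:
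    l ← 1;   Extend(0, 0)

Query(t):
    if t > l:
        d ← select_1(bin(l−1) xor bin(t−1))     // number of shared nodes
        a ← select_{rank_d(w)}(w)               // block containing depth d
        x[a] ← x[a] + N(0, σ²/(d − a + 1) − σ²/n[a])
        n[a] ← d − a + 1
        l ← t;   Extend(d, y[a] + n[a]·x[a])
    return Y
```

*Proof of Theorem 3.1.* By Lemma 3.2, we need only check that the code carries out the sampling rule within the stated bounds. Initialization performs the query at time $1$.

For $t>l$, the paths $P_l$ and $P_t$ share exactly the depths $1,\dots,d$, where $1\le d<H$. The last one of $w$ at or before position $d$ marks the block $a$ that contains depth $d$. The Shrink step acts as follows.

- Blocks above $a$ are unchanged, so their entries and $y[a]$ remain correct.
- Block $a$ keeps $d-a+1$ nodes and receives the prescribed draw.
- Blocks below $a$ vanish, which is recorded by clearing their bits in $w$.

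The surviving blocks contribute $y[a]+n[a]\,x[a]$ in total. `Extend` stores this sum with the new block on depths $d+1,\dots,H$, and adds that block's contribution to obtain the answer.

The code has no loops, and $w$ occupies $O(1)$ words and is updated with a mask. Each call therefore takes $O(1)$ worst-case time. Only entries of current blocks are read, so the arrays need no initialization. The space is $3H+O(1)=O(\log T)$ words. ∎

**Example.** Let $T=8$ and $\sigma=1$, and query the times $1,2,4$.

| Time | Leaf label | Block sizes | Answer |
|---|---|---|---|
| 1 | 000 | 4 | $Y_1=4Z_1$ |
| 2 | 001 | 3, 1 | $Y_2=3(Z_1+Z_2)+Z_3$ |
| 4 | 011 | 2, 2 | $Y_3=2(Z_1+Z_2+Z_4)+2Z_5$ |

The independent draws $Z_1,\dots,Z_5$ have variances $\frac14,\frac1{12},1,\frac16,\frac12$. Each answer has variance $4$. Moreover $\operatorname{Cov}(Y_1,Y_2)=3$ and $\operatorname{Cov}(Y_1,Y_3)=\operatorname{Cov}(Y_2,Y_3)=2$, which are the numbers of shared nodes.

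## 4 Conclusion and Open Questions

Once each block stores its contribution per node, exact sampling of Gaussian tree noise reduces to adding independent noise. The distribution and the resource bounds are those of [9], so the sampler can be used in the applications given there.

The proof of Lemma 3.2 uses the tree only through (2). It applies equally to any sequence of finite sets in which an element never returns after leaving, such as the root-to-leaf paths of an ordered tree of any degree. It does rely on covariances determining the law. Pagh and Sejer expect an analogous result for Laplace noise, and we do not know whether that case has an equally short proof.

## Appendix A: Remarks on Section 3

Neither remark is needed for Theorem 3.1.

**Adaptive queries.** The theorem, like its statement in [9], concerns a fixed sequence of times. It implies the same conclusion when each time is chosen from the earlier answers.

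Fix the coins of a strategy that makes $q$ queries. For a non-decreasing $\tau\in[T]^q$, let $E_\tau\subseteq\mathbb R^q$ be the set of answer vectors on which the strategy asks $\tau$. Each answer depends only on the sampler's randomness and the queries so far. Thus the adaptive run asks $\tau$ and receives a vector in a measurable set $A$ exactly when the fixed run on $\tau$, with the same randomness, returns a vector in $A\cap E_\tau$. The same holds for the tree mechanism, and by the theorem the two probabilities agree. Summing over the finitely many $\tau$ proves the claim.

**Relation to the Brownian bridge.** Let $X=nx$ be the contribution of a block. When the block shrinks to size $n'$, its contribution becomes $(n'/n)X$ plus an independent centered Gaussian of variance

$$n'^2\left(\frac1{n'}-\frac1n\right)\sigma^2=\frac{n'(n-n')}{n}\,\sigma^2 .$$

This is the bridge formula used in [9], so the two samplers are related by a change of variables. In [9] the formula must be identified as the conditional law given the entire history. Here it is a by-product, and Lemma 3.2 replaces both that identification and the induction built on it.
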